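\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\per}{\mathsf{per}}
\newcommand{\alt}{\mathsf{alt}}
\newcommand{\later}{\mathsf{later}}
\newcommand{\prev}{\mathsf{prev}}

\title{Smallest and Largest Repetition Factorizations\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A repetition is a string at least twice as long as its smallest period. The problem is to cut a string of length $n$ over a general ordered alphabet into the smallest, or the largest, possible number of repetitions. The best earlier algorithm takes $O(n\log n)$ time, and a linear bound was known only when the number of factors does not matter. We solve both versions in optimal $O(n)$ deterministic time on the word RAM. The analysis rests on a hereditary form of the linear bound on runs: for any set $S$ of positions, only $O(|S|)$ runs contain a substring of length twice their period with both ends in $S$. For a string with no factorization, the same algorithm covers as many letters as possible by disjoint repetitions.
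\end{abstract}

\noindent\textbf{Keywords:} stringology, repetition, run, repetition factorization, dynamic programming

\section{Introduction}

To \emph{factorize} a string is to cut it into substrings of a prescribed kind. One usually wants to know whether this can be done at all, and how small or how large the number of factors can be. We study these questions for \emph{repetitions}, the nonempty strings that are at least twice as long as their smallest period. For example, $aabbaabb$ has a smallest repetition factorization with one factor and a largest one with four. Dumitran, Manea, and Nowotka \cite{DMN15} showed that some repetition factorization of a length-$n$ string, if there is one, can be found in $O(n)$ time. In 2016, Inoue et al.\ \cite{Inoue} computed smallest and largest factorizations in $O(n\log n)$ time, as shortest and longest paths in a graph built from the runs of the string. This graph has size $\Theta(n\log n)$ in the worst case. Yonemoto and Inenaga \cite{YI24} avoided building it and obtained a simple linear-time algorithm, but again only for an arbitrary factorization. Combinatorial results on the number of factors in Fibonacci words and automatic sequences appear in \cite{KNI23,SX23}. For the two optimization problems, $O(n\log n)$ has remained, as far as we know, the best bound.

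In two related problems a logarithmic factor was removed by packing the dynamic programming table into machine words. For the existence of a factorization into squares, the entries of the table are bits \cite{MIBTM16}. For the smallest factorization into palindromes, adjacent entries differ by at most one \cite{BKRS17}. Our table has neither property. If $u=a_1^2\cdots a_{k-1}^2a_k^3$ for $k\ge2$ distinct letters, then $u^2$ is a single repetition, while $u^2$ without its last letter contains only unary repetitions and needs $2k$ factors. We therefore skip most transitions of the dynamic program instead of packing them, and obtain the following result.

\begin{theorem}\label{t:main}
For a string of length $n$ over a general ordered alphabet, a deterministic word-RAM algorithm finds a smallest and a largest repetition factorization, or reports that there is no repetition factorization, in $O(n)$ time.
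\end{theorem}

The algorithm also handles factorizations that leave some letters uncovered. It does not apply to smallest and largest factorizations into squares, where we do not improve the $O(n\log n)$ bound of \cite{MIBTM16}.
Section~\ref{s:nlogn} puts the known $O(n\log n)$ solution into the form we need. Section~\ref{s:n} contains the linear-time computation of the table and its analysis, and Section~\ref{s:fact} extracts the factorizations. Two auxiliary lemmas, marked $\mathbf{(*)}$, are proved in the Appendix.

\paragraph*{Preliminaries.}
A \emph{range} $[i..j]$ is the set of integers from $i$ to $j$. The input is $s=s[1..n]$. Its \emph{positions} $0,\ldots,n$ are the boundaries of letters, and $s(i..j]=s[i{+}1]\cdots s[j]$ is the substring between positions $i$ and $j$. An integer $p\ge1$ is a \emph{period} of a string $w$ if $w[i]=w[i{+}p]$ whenever both letters exist; $\per(w)$ is the smallest period. A string is \emph{primitive} if it is not a power of a shorter string. A primitive string differs from all its nontrivial rotations, and every substring of $w$ of length $\per(w)$ is primitive.

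A \emph{run} is a triple $(l,r,p)$ such that $s(l..r]$ is a repetition with smallest period $p$ and cannot be extended in either direction keeping this period. Its \emph{exponent} is $(r-l)/p$. Each occurrence of a repetition extends to a unique run with the same smallest period. So $s(i..j]$ is a repetition iff $l\le i\le j-2p$ and $j\le r$ for some run $(l,r,p)$. We use the following known facts.

\begin{lemma}\label{l:known}
\emph{(1) \cite{FW65}} A string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. Two distinct runs with periods $p$ and $q$ share fewer than $p+q$ letters, and fewer than $p$ letters if $p=q$.\\
\emph{(2) \cite{CR95}} If squares of three primitive strings of lengths $p_1<p_2<p_3$ all start, or all end, at one position, then $p_3\ge p_1+p_2$.\\
\emph{(3) \cite{KK99,Runs17,EF21}} The exponents of all runs of $s$ sum to $O(n)$. Over a general ordered alphabet, the runs can be computed in $O(n)$ time.
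\end{lemma}

Let $X[0..n]$ be an array whose entries are $O(\log n)$-bit integers or $\infty$. With $\min\emptyset=\infty$, put
\begin{equation}\label{e:dp}
E[j]=\min\{X[i] : s(i..j]\text{ is a repetition}\}.
\end{equation}
If $X[0]=0$ and $X[j]=E[j]+1$ for $j\ge1$, then $X[j]$ is the smallest number of factors for $s(0..j]$. With $X[j]=E[j]-1$ instead, $-X[j]$ is the largest number. In both cases $X[j]=\infty$ means that there is no factorization.

\begin{remark}\label{r:problem}
We solve one problem that covers both cases. The string $s$ and the value $X[0]$ are given in advance. At \emph{iteration} $j=1,\ldots,n$ we must output $E[j]$, and only then we receive $X[j]$. Nothing is assumed about the way $X[j]$ is chosen.
\end{remark}

The model is the word RAM with $\Theta(\log n)$-bit words and the usual operations, including multiplication. Letters are accessed only by comparisons, and only while computing the runs. Logarithms are binary.

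\section{An $O(n\log n)$ Algorithm}\label{s:nlogn}

\paragraph*{Pieces of runs.}
The squares of length $2p$ in a run $(l,r,p)$ start at the positions $[l..r{-}2p]$. Cut this range, from left to right, into ranges of $\lfloor p/16\rfloor+1$ positions; the last one may be shorter. A \emph{piece} $f$ is a run $(l_f,r_f,p_f)$ together with one such range $A_f$. We write $a_f=\min A_f$, and $B_f=A_f+2p_f$ for the range where the squares of $f$ end.

\begin{lemma}\label{l:pieces}
There are $O(n)$ pieces. For each position $z$, the pieces with $z\in A_f$ have distinct periods $p_1<p_2<\cdots$, and $p_{i+2}>2p_i$ for all $i$. The same holds for the pieces with $z\in B_f$.
\end{lemma}
\begin{proof}
A run of exponent $e$ has at most $16e+1$ pieces, so the first claim follows from Lemma~\ref{l:known}(3). If $z\in A_f$, then $s(z..z{+}2p_f]$ is the square of a primitive string. This square determines the run, and $z$ determines the piece of the run. Now apply Lemma~\ref{l:known}(2). The case of $B_f$ is symmetric.
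\end{proof}

\paragraph*{Range minima.}
For $j\in B_f$ let $g_f(j)=\min X[l_f..j{-}2p_f]$. The function $g_f$ is non-increasing, and \eqref{e:dp} becomes
\begin{equation}\label{e:pieces}
E[j]=\min\{g_f(j) : j\in B_f\}.
\end{equation}
To evaluate $g_f$ we use an incremental form of the standard structure for range minima \cite{BF00}.

\begin{lemma}[$\mathbf{*}$]\label{l:rmq}
The entries $X[0],X[1],\ldots,X[n]$ can be appended to a data structure in $O(n)$ total time so that a position of the minimum in any range of known entries can be found in $O(1)$ time.
\end{lemma}

The next bound is that of Inoue et al.\ \cite{Inoue}.

\begin{proposition}
The problem of Remark~\ref{r:problem} can be solved in $O(n\log n)$ time.
\end{proposition}
\begin{proof}
Compute the pieces and maintain, as $j$ grows, the list of those with $j\in B_f$. By Lemma~\ref{l:pieces} the list has $O(\log n)$ elements. By Lemma~\ref{l:rmq} each term of \eqref{e:pieces} costs $O(1)$.
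\end{proof}

\section{Linear-Time Algorithm}\label{s:n}

\paragraph*{Lazy evaluation.}
Since $g_f$ is non-increasing, the single value $g_f(v)$ bounds it from below on a whole range $[u..v]\subseteq B_f$. We can ignore $f$ on this range as long as other pieces give values smaller than $g_f(v)$. When the bound is too weak, we halve the range.

A \emph{token} is a triple $(f,u,v)$ with $[u..v]\subseteq B_f$, and its \emph{key} is $g_f(v)$. At iteration $j$, the tokens whose ranges contain $j$ are kept in a priority queue $Q$, and a token with $u>j$ is kept in the list $\later[u]$. Initially $Q$ is empty and each piece $f$ has one token, with range $B_f$.

\begin{algorithm}[htb]
\caption{Linear-time algorithm, iteration $j$}\label{a:lin}
\begin{algorithmic}[1]
\small
\State delete from $Q$ the tokens whose ranges end at $j-1$
\State move the tokens of $\later[j]$ to $Q$; \ $E[j]\gets\infty$
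\While{$Q$ is nonempty}
  \State $(f,u,v)\gets$ a token of $Q$ with the smallest key
  \If{$g_f(j)=g_f(v)$} $E[j]\gets g_f(j)$; \textbf{break}\label{ln:stop}
  \EndIf
  \State delete $(f,u,v)$ from $Q$; \ $m\gets\lfloor (u+v)/2\rfloor$ \Comment{the token is \emph{split}}
  \If{$j\le m$} insert $(f,u,m)$ into $Q$; add $(f,m{+}1,v)$ to $\later[m{+}1]$
  \Else{} insert $(f,m{+}1,v)$ into $Q$
  \EndIf
\EndWhile
\State output $E[j]$; receive $X[j]$ and append it to the structure of Lemma~\ref{l:rmq}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{l:correct}
Algorithm~\ref{a:lin} computes $E$ correctly, in $O(n)$ time plus $O(1)$ time per split. If a token $(f,u,v)$ is split at iteration $j$, then
\begin{equation}\label{e:split}
j\in[u..v],\qquad g_f(v)<g_f(j),\qquad g_f(v)\le E[j].
\end{equation}
\end{lemma}
\begin{proof}
The ranges of the current tokens of a piece $f$ are always disjoint and cover $B_f\cap[j..n]$. So at each test of the loop, $Q$ holds exactly one token of each piece with $j\in B_f$, and no other tokens. The key of this token is at most $g_f(j)$. Hence the smallest key is at most the minimum in \eqref{e:pieces}, and equals this minimum if the test in line~\ref{ln:stop} succeeds. If the test fails, we get \eqref{e:split}. In that case $j<v$, so the split shortens the range, and the loop terminates.

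A token inserted into $Q$ at iteration $j$ has $v\le j+p_f/16$. So $v-2p_f<j$, and its key is found in $O(1)$ time from known entries of $X$. By Lemma~\ref{l:pieces}, $|Q|=O(\log n)$. We store the pairs (key, number of the piece), encoded as integers, in the dynamic fusion node of P\u{a}tra\c{s}cu and Thorup \cite{PT14}. This deterministic structure maintains a set of $\log^{O(1)}n$ word-size integers with $O(1)$ time per insertion, deletion, and selection of the minimum. For line~1, each token inserted into $Q$ is also recorded in a list indexed by $v$, and is marked if it is split. There are $O(n)$ initial tokens, each split creates at most two more, and each token costs $O(1)$.
\end{proof}

It remains to prove that there are $O(n)$ splits. We first show that the pieces, viewed as edges between positions, are sparse on every set of positions. We then use this to bound how often both ends of these edges move when a threshold sweeps through the values of $X$ and $E$. Finally, we show that the splits force such movements. All of this belongs to the analysis only, and none of it is computed.

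\paragraph*{Layers.}
For a piece $f$ with run $(l,r,p)$, let $\sigma_f$ be the smallest period of the string $s(l..r{-}p]=s(l{+}p..r]$, and let
\[
\lambda_f=\min\{p_f,\,16\sigma_f\}.
\]
We call $f$ a \emph{layer} if $\lambda_f<p_f$, and \emph{plain} otherwise. Separate treatment of runs with highly periodic roots goes back to Rytter \cite{Ryt07}. The word ``layer'' is taken from Charalampopoulos et al.\ \cite{CMRRWZ25}, who, building on \cite{ABCK19}, showed that such runs form arithmetic progressions and that the remaining long runs are few. Lemmas~\ref{l:layers}(1) and~\ref{l:plain} and Claim~1 below are versions of these known facts, which we prove with our constants.

If $f$ is a layer, then $s(l..r{-}p]$ is a repetition. The run with period $\sigma_f$ that extends it is the \emph{base} of $f$.

\begin{lemma}\label{l:layers}
(1) Let $f$ be a layer with run $(l,r,p)$ and base $(l',r',q)$. Then $l+p\le r-p\le r'<l+p+q$, and $f$ is the only piece of its run, so $a_f=l$.\\
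(2) Every piece satisfies $\max A_f-a_f\le\lambda_f/16$.\\
(3) For any position $z$ and number $N$, at most two pieces with $z\in A_f$ satisfy $\lambda_f\le N<p_f$. The same holds for the pieces with $z\in B_f$.
\end{lemma}
\begin{proof}
(1) The first two inequalities hold by definition. The run and the base share $s(l..\min\{r,r'\}]$, so $\min\{r,r'\}<l+p+q$ by Lemma~\ref{l:known}(1). As $r\ge l+2p$, this minimum is $r'$. Hence $r-2p-l<q<p/16$, and the run has one piece.

(2) For a plain piece this holds by construction. For a layer we have just seen that $r-2p-l<q=\lambda_f/16$.

(3) Suppose there are three such pieces, and let $f$ and $f'$ have the smallest and the largest period. Then $f'$ is a layer, so $\sigma_{f'}<\lambda_{f'}\le N<p_f$. By Lemma~\ref{l:pieces}, $p_{f'}>2p_f$. So the square $s(z..z{+}2p_f]$ is a prefix of $s(z..z{+}p_{f'}]$, which has period $\sigma_{f'}$. By Lemma~\ref{l:known}(1) the square has period $\gcd(p_f,\sigma_{f'})<p_f$, although its half is primitive. This is a contradiction. The case of $B_f$ is symmetric.
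\end{proof}

\begin{lemma}[$\mathbf{*}$]\label{l:plain}
Let $P$ be a power of two. Any range of $P$ positions contains $a_f$ for only $O(1)$ plain pieces with $P\le p_f<2P$.
\end{lemma}

\paragraph*{Pieces are sparse on every set.}
We say that a multiset of real intervals has \emph{bounded overlap} if, for every integer $k\ge0$, every point lies in $O(1)$ of the intervals with length in $[2^k,2^{k+1})$. The next lemma is a one-dimensional packing bound in the spirit of well-separated pair decompositions \cite{CK95}.

\begin{lemma}\label{l:pack}
If a multiset of intervals of positive length has bounded overlap and all endpoints lie in a finite set $S$ of integers, then there are $O(|S|)$ intervals.
\end{lemma}
\begin{proof}
Let $d_1,\ldots,d_{|S|-1}$ be the lengths of the segments between consecutive elements of $S$. An interval with length in $[2^k,2^{k+1})$ is a union of segments shorter than $2^{k+1}$. Comparing total lengths, we see that there are $O\big(\sum_{i:\,d_i<2^{k+1}}d_i/2^k\big)$ such intervals. When we sum over $k$, the terms with a fixed $i$ form a geometric series with sum less than $4$.
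\end{proof}

A set $S$ of positions \emph{catches} a piece $f$ if there are $x_f,y_f\in S$ with $|x_f-a_f|\le\lambda_f/16$ and $|y_f-a_f-2p_f|\le\lambda_f/16$.

\begin{lemma}\label{l:sparse}
Every set $S$ of positions catches $O(|S|)$ pieces.
\end{lemma}
\begin{proof}
Fix $x_f,y_f$ for each caught piece, and note that $p_f<y_f-x_f<3p_f$. If $[x_f,y_f]$ has length in $[2^k,2^{k+1})$ and contains a given point, then $p_f=\Theta(2^k)$ and $a_f$ is within $O(2^k)$ of this point. So by Lemma~\ref{l:plain} the intervals $[x_f,y_f]$ of plain pieces have bounded overlap, and by Lemma~\ref{l:pack} there are $O(|S|)$ of them.

For layers we need other intervals. Let $f_1,\ldots,f_m$ be the caught layers with a given base $(l',r',q)$, in non-increasing order of periods. Write $a_i,p_i,x_i,y_i$ for their parameters and put $z_i=r'-p_i$. By Lemma~\ref{l:layers}(1) we have $l'\le a_i\le z_i<a_i+q$. Since $\lambda_{f_i}/16=q$, it follows that $|x_i-z_i|<2q$.

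\smallskip\noindent
\textbf{Claim 1.} $z_{i+1}\ge z_i+q$ for all $i<m$.

The substring $s(r'..r'{+}q]$ lies in the second half of the square $s(a_i..a_i{+}2p_i]$, so it equals $s(z_i..z_i{+}q]$. Thus one primitive string of length $q$ occurs in the base at all the positions $z_i$, and these positions are congruent modulo $q$. If two of them coincided, the two runs would have the same period $p$ and start less than $q$ apart. They would share more than $p$ letters and hence be the same run, which has only one piece. This proves the claim.

\smallskip
Give $f_i$ the interval $I_i=[x_i,x_{i+20}]$ if $i\le m-20$, and $I_i=[x_i,y_i]$ otherwise.

\smallskip\noindent
\textbf{Claim 2.} Each $I_i$ has length at least $16q$, and at least a third of it lies in $[l',r']$. No point lies in more than $44$ of the intervals $I_1,\ldots,I_m$.

For $i\le m-20$, the length exceeds $20q-4q$ by Claim~1, and all but at most $4q$ of it lies in $[z_i,z_{i+20}]\subseteq[l',r']$. For $i>m-20$, the length is between $2p_i-2q$ and $2p_i+2q$, and $I_i$ contains $[a_i+q,a_i+p_i]\subseteq[l',r']$. This suffices because $p_i>16q$. Finally, if $i+24\le h\le m-20$, then $x_{i+20}<z_{i+20}+2q\le z_h-2q<x_h$, so $I_i$ and $I_h$ are disjoint. Hence a point lies in at most $24+20$ intervals, as claimed.

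\smallskip
Now take the intervals for all bases together, and consider those that contain a point $t$ and have length in $[2^k,2^{k+1})$. By Claim~2, each of their bases has period less than $2^k/8$ and covers a segment of length $2^k/3$ inside $[t-2^{k+1},t+2^{k+1}]$. By Lemma~\ref{l:known}(1), the segments of two different bases overlap by less than $2^k/4$, so their left ends are more than $2^k/12$ apart. Thus there are $O(1)$ such bases, and each contributes at most $44$ intervals. The overlap is bounded, and Lemma~\ref{l:pack} gives $O(|S|)$ caught layers.
\end{proof}

\begin{corollary}\label{c:sparse}
(1) There is an integer constant $c\ge1$ such that, for every set $S$ of positions, at most $c|S|$ pieces have both $A_f\cap S\ne\emptyset$ and $B_f\cap S\ne\emptyset$.\\
(2) For every $N\ge1$, $\sum_{f:\,\lambda_f\ge N}\sqrt{\lambda_f}=O(n/\sqrt N)$.
\end{corollary}
\begin{proof}
The pieces in (1) are caught by $S$, by Lemma~\ref{l:layers}(2). For (2), the multiples of $\lceil N/16\rceil$ in $[0..n]$ catch every piece with $\lambda_f\ge N$, and there is no such piece if $N>n$. So there are $O(n/N)$ such pieces. Apply this bound to $N,2N,4N,\ldots$ and sum the geometric series.
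\end{proof}

\paragraph*{Alternations.}
Let $Z$ be a set of positions, and let $U_0\subseteq\cdots\subseteq U_T$ and $V_0\supseteq\cdots\supseteq V_T$ be subsets of $Z$. The \emph{left end} and the \emph{right end} of a piece $f$ at \emph{time} $t$ are
\[
x_f(t)=\min(U_t\cap A_f),\qquad y_f(t)=\max(V_t\cap B_f),
\]
provided that these sets are nonempty. Let $\alt(f)$ be the largest size of a set of times on which both $x_f$ and $y_f$ are defined and injective.

To bound $\alt(f)$, it is enough to count the movements of one end of $f$, and we may choose which end. In a fixed sparse graph one would use an orientation with bounded out-degrees, much as in \cite{CN85}. Our graph changes with time, and we repair the orientation by reversing short paths, as Brodal and Fagerberg do \cite{BF99}. Paths of length $\log n$ would be too expensive, so we arrange that each path consists of pieces with comparable values of $\log\lambda_f$.

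\begin{lemma}\label{l:alt}
For every set $F$ of pieces with $\lambda_f\ge16$, we have $\sum_{f\in F}\alt(f)=O\big(|Z|+\sum_{f\in F}\sqrt{\lambda_f}\big)$.
\end{lemma}
\begin{proof}
All pieces below belong to $F$. Dropping repeated pairs $(U_t,V_t)$ and inserting intermediate ones does not decrease $\alt(f)$. So we assume that each \emph{step} from $t$ to $t+1$ either adds one element to $U_t$ or removes one element from $V_t$. Then $T\le2|Z|$.

The \emph{vertices} at time $t$ are the elements of $U_t$ (left vertices) and of $V_t$ (right vertices); a position in both sets gives two vertices. The \emph{gap} of a left vertex is the distance to its predecessor in $U_t$, and the gap of a right vertex is the distance to its successor in $V_t$. If there is no such neighbour, the gap is $\infty$. Let $\alpha_f(t)$ and $\beta_f(t)$ be the gaps of $x_f(t)$ and $y_f(t)$. Thus $\alpha_f(t)$ is the distance from the last element of $U_t$ smaller than $a_f$ to the first element not smaller than $a_f$. Hence $\alpha_f$ is non-increasing. Symmetrically, $\beta_f$ is non-decreasing. Note also that
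\begin{equation}\label{e:length}
\tfrac{31}{16}\,p_f\le y_f(t)-x_f(t)\le\tfrac{33}{16}\,p_f .
\end{equation}

Call $f$ \emph{active} if both its ends exist and both gaps exceed $\sqrt{\lambda_f}$. By monotonicity, the times at which $f$ is active form a range. If $\alpha_f(t)\le\sqrt{\lambda_f}$, then $x_f(t)$ is among the first $\lceil\sqrt{\lambda_f}\rceil$ positions of $A_f$. If $\beta_f(t)\le\sqrt{\lambda_f}$, then $y_f(t)$ is among the last $\lceil\sqrt{\lambda_f}\rceil$ positions of $B_f$. So the times at which $f$ is not active contribute at most $2\lceil\sqrt{\lambda_f}\rceil$ to $\alt(f)$.

At each time we will choose one end of every active piece as its \emph{owner}. Consider a step before and after which $f$ is active. It is a \emph{flip} of $f$ if the side of the owner (left or right) changes. It is a \emph{move} of $f$ if the side stays the same but the end on this side changes. Between two active times counted in $\alt(f)$ both ends change, so there is a flip or a move of $f$. We will ensure that
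\begin{itemize}
\item[(i)] at each time, every vertex owns $O(1)$ pieces;
\item[(ii)] the total number of flips is $O\big(\sum_{f\in F}\log\lambda_f\big)$.
\end{itemize}
Adding $z$ to $U_t$ can change only the left ends located at the successor of $z$, and removing $z$ from $V_t$ can change only the right ends located at $z$. So by (i) there are $O(T)$ moves in total, and the lemma follows from (ii).

An active piece is of \emph{kind 1} if $\max\{\alpha_f,\beta_f\}>p_f^4$. Otherwise it is of \emph{kind 2} if $p_f>\lambda_f^2$ and of \emph{kind 3} if $p_f\le\lambda_f^2$. By monotonicity again, the times at which $f$ is of kind 2 or 3 form one range. So a piece changes its kind at most twice, and we may establish (i) and (ii) for each kind separately.

\smallskip\noindent
\textbf{Kind 1.} The owner is the left end if $\alpha_f<\beta_f$, and the right end otherwise. This rule causes at most one flip per piece. Let a vertex with gap $\gamma$ own the pieces $f_1,f_2,\ldots$ of this kind, with periods $p_1<p_2<\cdots$, and let $\gamma_i$ be the gap of the other end of $f_i$. Then $\gamma_i\ge\gamma$ and $\gamma_i>p_i^4$. If $f_{i+2}$ exists, then $p_{i+2}>2p_i$ by Lemma~\ref{l:pieces}. By \eqref{e:length}, the other end of $f_{i+2}$ then lies farther from our vertex than the other end of $f_i$. The gap $\gamma_i$ is measured in the direction away from our vertex, so $\gamma_i<3p_{i+2}$. Therefore, if $f_5$ exists,
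\[
\gamma\le\gamma_1<3p_3\qquad\text{and}\qquad 3p_5>\gamma_3>p_3^4\ge256p_3^2>3\gamma^2 .
\]
Since the pieces are active, we get $\lambda_{f_i}<\gamma^2<p_i$ for all $i\ge5$. By Lemma~\ref{l:layers}(3), the vertex owns at most $6$ pieces of this kind.

\smallskip\noindent
\textbf{Kind 2.} The owner is the right end, so there are no flips. Let a vertex with gap $\gamma$ own the pieces $f_1,f_2,\ldots$ of this kind, with periods $p_1<p_2<\cdots$. Then $\gamma\le p_1^4$ and $\lambda_{f_i}<\gamma^2$ for all $i$. Suppose that $f_{i+2}$ exists. Since $\lambda_{f_i}\le p_i-1$, Lemma~\ref{l:layers}(3) with $N=p_i-1$ gives $\lambda_{f_h}\ge p_i$ for some $h\in\{i+1,i+2\}$. Hence $p_i<\gamma^2$ and $p_{i+2}\ge p_h>\lambda_{f_h}^2\ge p_i^2$. If $f_9$ existed, we would have $\gamma^2>p_7>p_1^8\ge\gamma^2$. So the vertex owns at most $8$ pieces of this kind.

\smallskip\noindent
\textbf{Kind 3.} Divide the pieces of this kind into \emph{classes} by the condition $M\le p_f<M^2$, where $M=16,16^2,16^4,\ldots$. The gap $\gamma$ of either end of $f$ satisfies $p_f^{1/4}\le\sqrt{\lambda_f}<\gamma\le p_f^4$. So $\log\log p_f$ is within $2$ of $\log\log\gamma$, and at any time a vertex is an end of pieces from at most five classes. Fix a class. We keep the invariant that every vertex owns at most $2c$ of its pieces, where $c$ is from Corollary~\ref{c:sparse}(1).

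First we show how to \emph{assign} an owner to one more piece. Let $w$ be an end of this piece. View each owned piece of the class as an edge directed away from its owner, and let $W_d$ be the set of vertices reachable from $w$ by at most $d$ edges. If every vertex of $W_d$ owns $2c$ edges, then at least $2c|W_d|$ pieces have both ends in $W_{d+1}$, and Corollary~\ref{c:sparse}(1) gives $|W_{d+1}|\ge2|W_d|$. On the other hand, $W_d$ lies within distance $3M^2d$ of $w$ by \eqref{e:length}, so $|W_d|\le2(6M^2d+1)$. Hence a directed path with $O(\log M)$ edges, possibly none, leads from $w$ to a vertex that owns fewer than $2c$ edges. Reverse a shortest such path and make $w$ the owner of the new piece. The invariant is preserved, at the price of $O(\log M)$ flips.

A piece is assigned when it enters the class, possibly at time $0$, and this happens at most once. In a step, we first discard the pieces that leave the class, then handle the pieces that stay, and finally assign those that enter. The staying pieces keep their sides, with one exception. If the step adds $z$ to $U_t$, all left ends that change go from one old vertex to the new vertex $z$, and the invariant holds. If the step removes $z$ from $V_t$, the right ends at $z$ go to its predecessor $z'$. This can break the invariant only if both $z$ and $z'$ were right ends of staying pieces. We call such a step a \emph{merge}. In a merge we take the owner away from the at most $2c$ pieces owned by $z$ and assign them anew, one by one.

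Let $m$ be the number of pieces that ever enter the class. The number of right vertices that are ends of its pieces grows only when a piece enters, and then by at most one. Every merge decreases this number. So there are at most $m$ merges and at most $(2c+1)m$ assignments, which cause $O(m\log M)$ flips. Each of the $m$ pieces has $M\le p_f\le\lambda_f^2$, and summing over the classes gives (ii).
\end{proof}

\paragraph*{Analysis of Algorithm~\ref{a:lin}.}
We apply Lemma~\ref{l:alt} once for each order of magnitude of the ranges of tokens. For $L=1,2,4,\ldots$, a token has \emph{level} $L$ if its range has more than $L$ and at most $2L$ positions. Every split token has some level $L\le n$.

\begin{lemma}\label{l:splits}
Algorithm~\ref{a:lin} splits $O(n/\sqrt L)$ tokens of level $L$.
\end{lemma}
\begin{proof}
Consider the final arrays $X$ and $E$. Let $Z$ be the set of multiples of $L$ in $[0..n]$. Ignoring indices outside $[0..n]$, put
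\begin{align*}
U_\theta&=\{z\in Z : X[i]\le\theta\text{ for some }i\in[z..z{+}L{-}1]\},\\
V_\theta&=\{z\in Z : E[j]\ge\theta\text{ for some }j\in[z{-}L{+}1..z]\}.
\end{align*}
As $\theta$ runs through the keys of the split tokens in increasing order, $U_\theta$ grows and $V_\theta$ shrinks. We use these values $\theta$ as the times in the definition of $\alt$.

Fix a piece $f$. The ranges of its tokens arise from $B_f$ by repeated halving, and each half of a range of level $L$ has at most $L$ positions. So the split tokens of $f$ of level $L$ have disjoint ranges $J_1,\ldots,J_m$, listed from left to right. We show that $m\le3\alt(f)+3$. Let $v_i=\max J_i$ and $\theta_i=g_f(v_i)$. By \eqref{e:split} there is $j_i\in J_i$ with $\theta_i<g_f(j_i)$ and $\theta_i\le E[j_i]$. In particular, $\theta_{i+1}<g_f(j_{i+1})\le\theta_i$.

Let $2\le i\le m-2$. Let $d_i$ be the first position of $A_f$ with $X[d_i]\le\theta_i$. Since $g_f(j_i)>\theta_i=g_f(v_i)$, it exists and $d_i+2p_f\in J_i$. The range $J_{i-1}$ precedes $J_i$, so $d_i-a_f>L$, and hence
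\[
x_f(\theta_i)=L\lfloor d_i/L\rfloor .
\]
Let $e_i$ be the last position of $B_f$ with $E[e_i]\ge\theta_i$. It exists and $e_i\ge j_i$. Also $e_i<v_{i+1}$, because $E[j]\le g_f(j)\le\theta_{i+1}<\theta_i$ for all $j\ge v_{i+1}$ in $B_f$. The range $J_{i+2}$ follows $e_i$, so $\max B_f-e_i>L$, and hence
\[
y_f(\theta_i)=L\lceil e_i/L\rceil .
\]
If $i+3\le h\le m-2$, then $J_{i+2}$ separates $d_i+2p_f$ from $d_h+2p_f$ and $e_i$ from $e_h$. So $d_h-d_i>L$ and $e_h-e_i>L$. Thus both $x_f$ and $y_f$ are injective on the times $\theta_2,\theta_5,\theta_8,\ldots$ with indices up to $m-2$. There are at least $(m-3)/3$ such times, which gives $m\le3\alt(f)+3$.

By Lemma~\ref{l:layers}(2), tokens of level $L$ come only from pieces in $F=\{f:\lambda_f\ge16L\}$. By Lemma~\ref{l:alt} and Corollary~\ref{c:sparse}(2), the number of split tokens of this level is at most
\[
\sum_{f\in F}\big(3\alt(f)+3\big)=O\Big(\frac nL+\sum_{f\in F}\sqrt{\lambda_f}\Big)=O\Big(\frac n{\sqrt L}\Big).\qedhere
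\]
\end{proof}

Summing over $L=1,2,4,\ldots$, we get $O(n)$ splits. Together with Lemma~\ref{l:correct}, this yields the following bound.

\begin{proposition}\label{p:linear}
Algorithm~\ref{a:lin} solves the problem of Remark~\ref{r:problem} in $O(n)$ time.
\end{proposition}

\section{Computing the Factorizations}\label{s:fact}

When iteration $j$ stops in line~\ref{ln:stop} with a piece $f$, Lemma~\ref{l:rmq} gives a position $i\in[l_f..j{-}2p_f]$ with $X[i]=E[j]$. Store it as $\prev[j]$. Then $s(\prev[j]..j]$ is a repetition that attains the minimum in \eqref{e:dp}.

Run Algorithm~\ref{a:lin} with $X[0]=0$ and $X[j]=E[j]+\kappa$, where $\kappa=1$ for a smallest factorization and $\kappa=-1$ for a largest one. If $X[n]=\infty$, there is no factorization. Otherwise the positions $n,\prev[n],\prev[\prev[n]],\ldots,0$ cut $s$ into $|X[n]|$ repetitions, which is the optimal number. By Proposition~\ref{p:linear}, this takes $O(n)$ time and proves Theorem~\ref{t:main}.

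To allow uncovered letters, use $X[j]=\min\{E[j]+\kappa,\ X[j{-}1]+n+1\}$ instead. Then $X[n]$ is the minimum of $(n+1)h+\kappa k$ over all ways to cut $s$ into $k$ repetitions and $h$ single letters. As $k\le n$, this minimizes $h$ first and $\kappa k$ second. In tracing back, we go from $j$ to $\prev[j]$ or to $j-1$, according to the term that gave $X[j]$. Proposition~\ref{p:linear} holds for any choice of $X$, so we obtain our last result.

\begin{theorem}
For a string of length $n$ over a general ordered alphabet, one can find in $O(n)$ time a set of non-overlapping occurrences of repetitions that covers the maximum number of letters and, subject to this, has the smallest (or the largest) size.
\end{theorem}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:rmq}]
Let $b=\lceil\frac12\log(n+1)\rceil$. For each index $i$ we store a $b$-bit mask. It marks those $k\in[i{-}b{+}1..i]$ for which $X[k]$ is smaller than all of $X[k{+}1],\ldots,X[i]$. The marked values increase from left to right. To obtain the mask for $i$, shift the mask for $i-1$, erase the last mark while its value is at least $X[i]$, and mark $i$. The first and the last mark of a mask are read from a table of size $2^b=O(\sqrt n)$. Each index is erased at most once, so all masks take $O(n)$ time. In a range of at most $b$ indices ending at $i$, the minimum is attained at the first mark inside the range.

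For longer ranges, divide the array into blocks of $b$ entries. When a block is completed, store the positions of the minima in the groups formed by the last $1,2,4,\ldots$ blocks. The first of them comes from a mask and each next one from two stored positions. This takes $O(\log n)$ time per block and $O(n)$ time in total. Any range is a union of at most two ranges of length at most $b$ and at most two stored groups.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:plain}]
By Lemma~\ref{l:pieces}, a piece is determined by the pair $(a_f,p_f)$, which settles the case $P<16$. Let $P\ge16$ and $\delta=P/16$. Cut both the given range of positions and the range $[P..2P{-}1]$ of periods into $16$ equal parts. It suffices to show, for any $a$ and any $\pi\ge P$, that at most two plain pieces have $a_f\in[a..a{+}\delta{-}1]$ and $p_f\in[\pi..\pi{+}\delta{-}1]$.

These pieces have distinct periods. Indeed, if two of them had the same period $p$, their runs would share more than $p$ letters and so would coincide. But the positions $a_f$ of two pieces of one run differ by at least $\lfloor p/16\rfloor+1>\delta$.

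Assume that there are at least two such pieces, and let $w=s(a{+}\delta..a{+}\pi]$, so $|w|\ge15\delta$. For each of the pieces, with run $(l,r,p)$, this occurrence of $w$ lies in $s(l..r{-}p]$. Hence $w$ occurs again $p$ positions to the right. These shifted occurrences are distinct and less than $\delta$ apart, so $q=\per(w)<\delta$. Let $(l_1,r_1,q)$ be the run extending the original occurrence. Any two shifted occurrences share more than $q$ letters, so they all extend to one run $(l_2,r_2,q)$.

Take any of our pieces $f$, with run $(l,r,p)$. As $f$ is plain, $\sigma_f\ge p/16\ge\delta>q$. So $s(l..r{-}p]$ does not have period $q$, and therefore $l<l_1$ or $r-p>r_1$. In the first case, $s(l..r{-}p]$ contains the letter $s[l_1]\ne s[l_1{+}q]$ together with the stretch of period $q$ that follows it up to the end of $w$. All these letters are repeated $p$ positions to the right, so $l_2=l_1+p$. In the second case, symmetrically, $r_2=r_1+p$. Thus $p\in\{l_2-l_1,\ r_2-r_1\}$, and there are at most two pieces.
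\end{proof}

\end{document}
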